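# Energy-resolved volume law and symmetry-resolved entanglement saturation in a disordered Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical quenches of the disordered Bose-Hubbard (dBH) chain have suggested that its high-energy "cluster" many-body localized (MBL) regime lacks the unbounded entanglement growth of ordinary MBL [J. Chen, C. Chen, and X. Wang, arXiv:2303.14825]. We determine rigorously how far the entanglement can grow at each energy. (i) For every nonzero hopping and interaction, the spectrum has nondegenerate gaps for almost every on-site potential. (ii) At length $L$, filling $\rho$ and normalized energy $\varepsilon<1$, the half-chain entropy never exceeds $\frac L2 g\big(\rho(1-\sqrt\varepsilon)\big)+o(L)$, where $g(r)=(1+r)\ln(1+r)-r\ln r$. Random block-product states reach this value at late times, at every disorder strength. At half filling, products of single-site coherent states also obey a volume law. The growth is therefore unbounded throughout the cluster regime, even with only $M\gg\ln^2L$ bosons outside the cluster. (iii) For the block-product states, the saturated entropy is the same to leading order in almost all populated symmetry channels. (iv) After a domain-wall quench at fixed $L$, the even-odd pattern of the channel entropies survives at long times in the strong-disorder limit, contrary to a conjectured entropy symmetrization. No localization or thermalization hypothesis is used.

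## I. Introduction

Slow but unbounded entanglement growth from a product state is the standard way to tell MBL from Anderson localization [1–3]. For bosons, its number and configuration parts have been probed separately in an optical lattice [4]. Bosons also have a high-energy sector with no spin analogue, in which a finite fraction of the particles occupies one site.

Chen, Chen, and Wang [5] studied the dBH ring at half filling, for $L\le18$, from two initial states:

$$
l\text{-state}=|1,\dots,1,0,\dots,0\rangle,\qquad p\text{-state}=|N,0,\dots,0\rangle .
$$

From the $p$-state they inferred a cluster MBL regime with bounded entanglement growth. Their later numerics place this regime at normalized energies $\varepsilon\gtrsim1/2$ [6]. From the $l$-state they found an even-odd pattern in the symmetry-resolved entropies, studied further in Ref. [7], and conjectured that it symmetrizes in the strong-disorder limit.

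The $p$-state samples only the endpoint $\varepsilon=1$. To treat the whole energy axis, we combine two ingredients:

- initial states made of a cluster and a random gas, whose relative sizes set $\varepsilon$;
- a proof that interactions remove every degeneracy of the energy gaps.

Our main result is that the largest late-time half-chain entropy at normalized energy $\varepsilon<1$ is

$$
S_{\rm vN}=\frac L2\,g\big(\rho(1-\sqrt\varepsilon)\big)+o(L), \tag{1}
$$

and that initially unentangled states attain it. The coefficient does not depend on the hopping, the interaction or the disorder strength.

The relation to earlier work is as follows.

(i) The closest result is Huang's [8]. For qudit Hamiltonians with nondegenerate gaps, he proved a volume-law lower bound, averaged over the position of the cut, for Haar-random product states. Lee, Pilatowsky-Cameo, and Choi [9] obtain a late-time volume law from circuit-complexity bounds. Equation (1) gives the exact optimal coefficient as a function of energy, for a fixed cut and unbounded occupations.

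(ii) Huang's genericity theorem randomizes interactions as well as fields, and it breaks number conservation. Here only the on-site potential is random. We borrow the use of overlap moments from Ref. [8], the polynomial reduction from Refs. [8,10], and the four-index time average from Ref. [11].

(iii) A single-site condensate on an infinite-temperature background is known from the equilibrium theory of this model [12]. Energy-constrained upper bounds on entanglement appear in Ref. [13]. We show that the actual dynamics saturates such a bound, whether or not it thermalizes.

Section II defines the model and the initial states. Section III treats the total entropies and Sec. IV the individual channels. Section V states what remains open. The proofs are in Appendixes A–D.

## II. Model and symmetry

On a ring of even length $L$, let

$$
H=JT+UV+\sum_i\mu_in_i,\qquad T=-\sum_{\langle ij\rangle}(a_i^\dagger a_j+{\rm H.c.}),\qquad V=\frac12\sum_in_i(n_i-1).
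$$

The $\mu_i$ are independent and uniform in $[-\mu,\mu]$. The parameters $J\ne0$, $U>0$ and $\mu>0$ are arbitrary and fixed. The boson number $N$ is conserved.

Let $A=\{1,\dots,L/2\}$ and let $B$ be the other half. Write $p_n$ for the probability of $n$ bosons in $A$, and $S^n_{\rm vN}$ for the entanglement entropy of the normalized state in that channel. With natural logarithms and at fixed $N$,

$$
S_{\rm vN}=S_N+S_C,\qquad S_N=-\sum_np_n\ln p_n\le\ln(N+1),\qquad S_C=\sum_np_nS^n_{\rm vN}.
$$

Put $W=\sum_in_i^2$. Then

$$
\|H-\tfrac U2W\|\le CN, \tag{2}
$$

where $C$ and $c$ denote positive constants independent of $L$ and of the disorder realization. At fixed filling the spectrum runs from $O(N)$ to $UN^2/2+O(N)$. The energy $E_K=UK^2/2$ therefore has normalized value $K^2/N^2+O(1/N)$.

We write $N=K+M$ and take the limit

$$
L\to\infty,\qquad N/L\to\rho>0,\qquad K/N\to\sqrt\varepsilon\in[0,1],\qquad M/\ln^2L\to\infty, \tag{3}
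$$

with $K=0$ when $\varepsilon=0$. The gas density and gas entropy are

$$
r=M/L,\qquad S_g=Lg(r).
$$

Note that $M=O(S_g)$.

Both families of initial states have $K$ bosons on site 1.

- **$b$-states (blocks).** Divide sites $2,\dots,L$ into $q$ intervals, none crossing a cut. Draw a uniformly random configuration of $M$ bosons on these sites. In each interval, replace it by an independent Haar-random state with the same boson number.
- **$c$-states (coherent).** Put a Glauber coherent state $|z_i\rangle$ on each site $i\ge2$. The $z_i$ are independent centered circular complex Gaussians with $\mathbb E|z_i|^2=M/(L-1)$.

In both cases $S_{\rm vN}(0)=0$.

We use $\mathbb E$ for the average over initial states and an overline for the infinite-time average. We say that $S$ *saturates above* $X$ if

$$
\mathbb E\,\overline{\max(X-S,0)}=o(S_g).
$$

By Markov's inequality, $S\ge X-o(S_g)$ then holds for a fraction $1-o(1)$ of initial states and times.

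## III. Route one: Saturation of the total entropies

### A. Interactions remove every gap degeneracy

**Theorem 1.** *Take any finite connected graph, any $N$, and any real $J\neq0$ and $U\ne0$. For Lebesgue-almost every potential, the eigenvalues of $H$ in the $N$-boson sector satisfy*

$$
E_\alpha+E_\beta=E_\gamma+E_\delta\ \Longrightarrow\ \{\alpha,\beta\}=\{\gamma,\delta\}\ \text{as multisets}. \tag{4}
$$

For free bosons (4) fails when $N\ge2$. The proof in Appendix A brings two arbitrary sites close to resonance. The interaction then produces a double pole in their detuning, and a gap degeneracy would require all these poles to cancel. No value of $U/J$ is excluded, so the choice $U=3J$ of Ref. [5] is covered.

### B. The energy-resolved volume law

**Theorem 2.** *For almost every disorder realization, the following hold in the limit (3).*

*(a) Any normalized $N$-boson initial states with $\|(H-E_K)\psi\|=o(NM)$ satisfy*

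$$
\sup_tS_{\rm vN}(t)\le\big(\tfrac12+o(1)\big)S_g .
$$

*(b) From the $b$-states, $S_{\rm vN}$ saturates above $\frac12S_g-q\ln[2e(1+M/q)]$.*

*(c) From the $c$-states, $S_{\rm vN}$ saturates above $\frac12S_g-L\ln(1+r)$.*

For $\varepsilon<1$, the condition in (a) says only that the normalized energy is $\varepsilon$ with vanishing spread. The $b$-states satisfy it with probability tending to one [Eq. (B2)]. If $q=o(M)$, the loss in (b) is $o(M)$ and the two bounds coincide. For $\varepsilon<1$ this requires only that the block length diverge, however slowly, and it proves Eq. (1). Blocks of fixed length $b$ lose only $O(b^{-1}\ln b)$ per site.

The mechanism has two parts. First, energy conservation keeps about $K$ bosons on a few heavily occupied sites, wherever those may be. The initial ensemble already fills the remaining configurations up to a factor $e^{o(S_g)}$, so unitarity prevents the gas from collecting in one half. Second, the dephasing guaranteed by Theorem 1 converts the entropy of each half into entanglement.

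Appendixes B and C give the proof. It applies equally to any connected graph of bounded degree divided into two equal parts.

### C. Unbounded growth inside the cluster regime

The bound in (c) equals $\frac L2\gamma(r)$, where $\gamma(r)=r\ln(1+1/r)-\ln(1+r)$. This function vanishes at $r=0$ and $r=1$. Between them $\gamma''=(r-1)/[r(1+r)^2]<0$, so $\gamma>0$. At half filling, products of single-site states therefore develop a volume law at every $\varepsilon<1$.

**Table I.** Leading-order saturation values, for any $\mu>0$.

| Energy section | Maximum, attained by $b$-states | Lower bound for $c$-states |
|---|---|---|
| $0\le\varepsilon<1$, with $r\to\rho(1-\sqrt\varepsilon)$ | $\frac L2g(r)$ | $\frac L2\gamma(r)$ |
| $\varepsilon=1$, with $\ln^2L\ll M\ll L$ | $\frac M2\ln\frac LM$ | $\frac M2\ln\frac LM$ |

Since $S_N\le\ln(N+1)$, the leading entropy of the $b$-states is entirely configurational.

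These results do not conflict with the data of Ref. [5] for the $p$-state, which has $M=0$. They show that its bounded growth does not extend to the cluster regime as a whole. The saturation value already diverges at any distance $1-K^2/N^2\gg L^{-1}\ln^2L$ from the top of the spectrum.

## IV. Route two: The inner structure via $\{p_n\}$ and $\{S^n_{\rm vN}\}$

### A. Equipartition among the populated channels

**Theorem 3.** *In the setting of Theorem 2, take $b$-states with $q=o(M)$. For a fraction $1-o(1)$ of initial states and times,*

$$
\sum_np_n\big|S^n_{\rm vN}-\tfrac12S_g\big|=o(S_g).
$$

Thus the energy-resolved law also holds channel by channel, apart from channels of vanishing total probability. The proof is at the end of Appendix C.

### B. The entanglement pattern survives in the strong-disorder limit

We now return to the $l$-state with $L=2N$. Let $n_r=N-n$ be the number of bosons in the right half, and let $\langle\cdot\rangle$ denote the disorder average.

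**Theorem 4.** *Fix $N\ge2$, $J\ne0$, $U$, and $1\le n_r\le N-1$. Then*

$$
\lim_{\mu\to\infty}\big\langle\overline{S^n_{\rm vN}}\big\rangle=0\quad(n_r\text{ even}),\qquad
\liminf_{\mu\to\infty}\big\langle\overline{S^n_{\rm vN}}\big\rangle>0\quad(n_r\text{ odd}).
$$

The cheapest way to transfer an even number of bosons is unique: half of them cross each cut. For an odd number there are two cheapest ways, and their superposition is entangled (Appendix D). The parity pattern seen at $t=0^+$ in Refs. [5,7] therefore persists at long times.

For odd $N$, the channels $n$ and $N-n$ have opposite parity, so their entropies do not become equal. In the example $L=14$ of Ref. [5], the averaged $S^{n=1}_{\rm vN}$ tends to zero while $S^{n=6}_{\rm vN}$ does not. The symmetrization conjecture is thus false in the strong-disorder limit at fixed size. Theorem 4 does not address the opposite order of limits, with $L\to\infty$ first.

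## V. Summary and outlook

The largest entanglement that the dBH chain can develop at a given energy is half the entropy of the bosons that this energy leaves outside the cluster. Unentangled initial states reach this value at every disorder strength. The cluster regime therefore has unbounded growth, with a volume-law coefficient that vanishes only at the top of the spectrum.

Three questions remain open. Our proof gives no saturation time, so it does not distinguish logarithmic from faster growth. The lower bounds use random superpositions in the gas and do not cover individual Fock states. Finally, we neither assume nor prove that the cluster is localized.

## Appendix A: Nondegeneracy of the gaps

*Reduction to a single potential.* The product of $E_\alpha+E_\beta-E_\gamma-E_\delta$ over all $\{\alpha,\beta\}\ne\{\gamma,\delta\}$ is symmetric in the eigenvalues. It is therefore a polynomial in the $\mu_i$ [8,10], and it suffices to find one potential at which it is nonzero.

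Let $\Omega$ be the set of $\nu\in\mathbb R^L$ for which the numbers $\nu\cdot\mathbf n$ are distinct for all $N$-boson configurations $\mathbf n$. For $\nu\in\Omega$ and small $J,U$, the operator $JT+UV+\sum_i\nu_in_i$ has simple eigenvalues

$$
\sum_{p,p'\ge0}J^pU^{p'}e^{p,p'}_{\mathbf n}(\nu),\qquad e^{0,0}_{\mathbf n}=\nu\cdot\mathbf n .
$$

Now return to the given $J,U$ and set $\mu_i=\nu_i/\tau$. For four configurations with $\{\mathbf a,\mathbf b\}\ne\{\mathbf c,\mathbf d\}$, put $f^{p,p'}=e^{p,p'}_{\mathbf a}+e^{p,p'}_{\mathbf b}-e^{p,p'}_{\mathbf c}-e^{p,p'}_{\mathbf d}$. For small $\tau$,

$$
\tau(E_{\mathbf a}+E_{\mathbf b}-E_{\mathbf c}-E_{\mathbf d})=\sum_j\tau^jF_j(\nu),\qquad F_j=\sum_{p+p'=j}J^pU^{p'}f^{p,p'} .
$$

We show that some $F_j$ is a nonzero rational function. Since there are finitely many quadruples, a generic $\nu$ and a small $\tau$ then give the required potential.

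Suppose that all $F_j$ vanish identically. From $F_0$ we get $\mathbf a+\mathbf b=\mathbf c+\mathbf d$. Free-boson energies are linear in the occupations, so $f^{p,0}=0$ for all $p$. Fix sites $x\ne y$ at graph distance $\ell$, and put $\delta=\nu_x-\nu_y$.

*Step 1: Low orders have no pole at $\delta=0$.* Write the eigenvalue as the integral of $E\,{\rm Tr}(E-H)^{-1}/2\pi i$ around $\nu\cdot\mathbf n$, and expand the resolvent. Then $e^{p,p'}_{\mathbf n}$ is a finite sum over closed walks in configuration space that pass through $\mathbf n$ and make $p$ hops. Each term is rational, and its denominator is a product of factors $\nu\cdot(\mathbf n-\mathbf n')$ with $\mathbf n'\ne\mathbf n$ on the walk.

Such a factor is proportional to $\delta$ only if $\mathbf n'$ differs from $\mathbf n$ by a transfer of bosons between $x$ and $y$. That transfer changes $\sum_z{\rm dist}(x,z)\,n_z$ by at least $\ell$, while one hop changes it by at most 1. A closed walk through both configurations thus needs $p\ge2\ell$.

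In $F_{2\ell+1}$, the terms with $p<2\ell$ are therefore regular at generic points of $\delta=0$, and $f^{2\ell+1,0}=0$. Since $J^{2\ell}U\ne0$, the function $f^{2\ell,1}$ must be regular there too.

*Step 2: First order in $U$.* Let $w_k(z)$ be the probability at site $z$ of the one-particle eigenstate that reduces to site $k$ at $J=0$. Put $I_{kl}=\sum_zw_k(z)w_l(z)$. In a free-boson eigenstate,

$$
\langle V\rangle=\tfrac12\sum_kI_{kk}\,n_k(n_k-1)+\sum_{k\ne l}I_{kl}\,n_kn_l ,
$$

where the last sum is over ordered pairs. Set $\mathbf u=\mathbf a-\mathbf b$, $\mathbf v=\mathbf c-\mathbf d$ and $G_{kl}=\frac12(u_ku_l-v_kv_l)$. Using $\mathbf a+\mathbf b=\mathbf c+\mathbf d$, we obtain

$$
\sum_pJ^pf^{p,1}=\tfrac12\sum_kI_{kk}G_{kk}+\sum_{k\ne l}I_{kl}G_{kl}. \tag{A1}
$$

*Step 3: The double pole.* The coefficient of $J^p$ in $w_k(z)$ is

$$
w_k^{(p)}(z)=(-1)^p\sum_{z=z_0,\dots,z_p=z}\ \mathop{\rm Res}_{E=\nu_k}\ \prod_{j=0}^p\frac1{E-\nu_{z_j}},
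$$

where the sum is over closed lattice walks. A pole at $\delta=0$ requires $k\in\{x,y\}$ and a walk through both $x$ and $y$. Hence it requires $p\ge2\ell$.

At $p=2\ell$ such a walk consists of two shortest paths between $x$ and $y$. If $z\notin\{x,y\}$, each of these sites occurs once in the product and the pole is at most simple. If $z=x$, these walks sum to

$$
\frac{\Theta(E)^2}{(E-\nu_x)^2(E-\nu_y)},\qquad
\Theta(E)=\sum_{\text{shortest paths }x\to y}\ \prod_{j\text{ interior}}\frac1{E-\nu_j}.
$$

The case $z=y$ is symmetric. Write $\Theta=\Theta(\nu_x)$. It is not identically zero, because it is positive for large $\nu_x$. Up to $O(1/\delta)$,

$$
w_x^{(2\ell)}(x)=w_y^{(2\ell)}(y)=-\Theta^2/\delta^2,\qquad
w_x^{(2\ell)}(y)=w_y^{(2\ell)}(x)=\Theta^2/\delta^2 .
$$

Since $w_k^{(0)}(z)=\delta_{kz}$, the singular part of $I_{kl}$ at order $J^{2\ell}$ is that of $w_k^{(2\ell)}(l)+w_l^{(2\ell)}(k)$. Equation (A1) gives

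$$
f^{2\ell,1}=\frac{\Theta^2}{\delta^2}\,(4G_{xy}-G_{xx}-G_{yy})+O(1/\delta).
$$

By Step 1, $4G_{xy}=G_{xx}+G_{yy}$ for all $x\ne y$.

*Step 4: Conclusion.* All four configurations have $N$ bosons, so $\sum_yG_{xy}=0$. Summing the last relation over $y\ne x$ gives $(L+2)G_{xx}=-{\rm Tr}\,G$. Summing over $x$ gives ${\rm Tr}\,G=0$, and hence $G=0$. Thus $\mathbf u=\pm\mathbf v$. This means $\{\mathbf a,\mathbf b\}=\{\mathbf c,\mathbf d\}$, a contradiction. ∎

## Appendix B: The energy shell and the upper bound

Put $\Delta=\sqrt M\ln L$, which is $o(M)$ by (3). Call a site *heavy* if $n_i>R=N/\sqrt M$, and *light* otherwise. There are at most $\sqrt M$ heavy sites, so their positions and occupations can be chosen in $e^{O(\Delta)}$ ways. Let $m=m_A+m_B$ be the number of bosons on light sites, split between the two halves.

*Energy limits the number of light bosons.* Every configuration satisfies

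$$
m\le M+C\sqrt M+C\,|W-K^2|/N. \tag{B1}
$$

For $K=0$ this is trivial. Otherwise $K\ge cN$. From $W\le(N-m)^2+Rm$ we get $(N-m)^2\ge K^2-y$, with $y=|W-K^2|+Rm$. Hence $N-m\ge K-y/K$, that is,

$$
m(1-R/K)\le M+|W-K^2|/K .
$$

Since $R/K=O(M^{-1/2})$, this proves (B1).

*Proof of Theorem 2(a).* Energy conservation and Eq. (2) give $\|(W-K^2)\psi(t)\|=o(NM)$ uniformly in $t$. By (B1), the expectation of $m$ is at most $(1+o(1))M$.

The two halves have equal entropy. By subadditivity, $2S_{\rm vN}$ is at most the sum of the Shannon entropies of the occupations $n_i$. Split each $n_i$ into $n_i1_{n_i\le R}$ and $n_i1_{n_i>R}$.

A nonnegative integer variable of mean $x$ has entropy at most $g(x)$. The function $g$ is increasing and concave with $g(0)=0$, so the light parts contribute at most $Lg\big((1+o(1))r\big)\le(1+o(1))S_g$.

The probabilities of being heavy sum to at most $\sqrt M$. With $h$ the binary entropy, the heavy parts contribute at most $Lh(\sqrt M/L)+\sqrt M\ln N=O(\Delta)$. ∎

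*Uniform ensembles.* Let $P_0$ project onto the configurations with $n_1=K$. Its rank is

$$
D_0=\binom{L-2+M}{M}=e^{S_g-O(\ln L)} .
$$

Call an ensemble of $N$-boson states *uniform* if $\mathbb E|\psi\rangle\langle\psi|=P_0/D_0$. The $b$-states are uniform by construction.

In the state $P_0/D_0$, the $j$th factorial moment of a gas occupation is

$$
j!\,\frac{M(M-1)\cdots(M-j+1)}{(L-1)L\cdots(L+j-2)}=O(1).
$$

Hence $\mathbb E\|(W-K^2)\psi\|^2\le CN^2$. By Eq. (2) and energy conservation, for all $t$,

$$
\mathbb E\|(H-E_K)\psi\|^2\le CN^2,\qquad \mathbb E\|(W-K^2)\psi(t)\|^2\le CN^2. \tag{B2}
$$

**Lemma 1.** *There is a set $Q$ of configurations, identified with its projector, with the following properties.*

*(i) For every uniform ensemble, $\sup_t\mathbb E\|(1-Q)\psi(t)\|^2\to0$.*

*(ii) Each configuration of one half has at most $R_*=e^{S_g/2+o(S_g)}$ completions in $Q$.*

*Proof.* Let $\mathcal E=\{m\le M+C_1\sqrt M\}$, with $C_1$ a large constant. By (B1), configurations outside $\mathcal E$ have $|W-K^2|>N\sqrt M$. By (B2), their mean weight is $O(1/M)$ at all times.

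Put $\zeta=(\Delta/M)^{1/4}\to0$, and let $Q$ be the part of $\mathcal E$ with $m_A,m_B\le(1+\zeta)M/2$.

The number of ways to place at most $y$ bosons on $L/2$ sites is at most $\exp[\frac L2g(2y/L)]$. Since $g((1+\zeta)r)\le(1+\zeta)g(r)$, property (ii) holds with $\ln R_*=(1+\zeta)S_g/2+O(\Delta)$.

To count $\mathcal E\setminus Q$, compare $g$ with its tangent at $r$. We have $0<g'(r)\le\ln(1+L)$ and $g''(x)=-1/[x(1+x)]$. For $x\ge(1+\zeta)r$, the function therefore lies below the tangent by at least $c\zeta^2r$. In $\mathcal E\setminus Q$ one half has such a density, so

$$
\tfrac L2\big[g(2m_A/L)+g(2m_B/L)\big]\le S_g+O(\Delta)-c\zeta^2M .
$$

Including the heavy sites and summing over $m_A,m_B$ costs a factor $e^{O(\Delta)}$. Because $\zeta^2M=\sqrt{\Delta M}\gg\Delta$, we get $|\mathcal E\setminus Q|/D_0\to0$.

Finally, unitarity gives $\mathbb E|\psi(t)\rangle\langle\psi(t)|\le1/D_0$. The mean weight of $\mathcal E\setminus Q$ thus tends to zero uniformly in $t$. ∎

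## Appendix C: Dephasing and the lower bounds

Write $\psi=\sum_\alpha c_\alpha|\alpha\rangle$ in the eigenbasis of $H$, and put $\pi_\alpha=|c_\alpha|^2$.

**Lemma 2.** *Assume (4). Suppose that a uniform ensemble satisfies*

$$
\mathbb E\sum_\alpha\pi_\alpha^{1+s}\le(\Lambda/D_0)^s \tag{C1}
$$

*for some $\Lambda\ge1$ and $s\in[M^{-1/2},1]$. Then $S_{\rm vN}$ and $S_C$ saturate above $\frac12S_g-\ln\Lambda$.*

*Proof.* Put $\lambda=M^{1/s}\Lambda/D_0$. By (C1), the overlaps with $\pi_\alpha>\lambda$ have mean total weight at most $1/M$. Define

$$
\chi(t)=Q\sum_{\pi_\alpha\le\lambda}c_\alpha e^{-iE_\alpha t}|\alpha\rangle,\qquad
\sigma=\sum_{\pi_\alpha\le\lambda}\pi_\alpha\,Q|\alpha\rangle\langle\alpha|Q .
$$

Lemma 1(i) gives $\mathbb E\,\overline{\|\psi-\chi\|^2}\to0$.

We have $\sigma\le\lambda Q$ and ${\rm Tr}\,\sigma\le1$. The partial traces of $Q$ are diagonal, with entries at most $R_*$. The marginals $\sigma_A$ and $\sigma_B$ therefore have norm at most $\lambda R_*$.

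Let $\chi_A={\rm Tr}_B|\chi\rangle\langle\chi|$. The quantity ${\rm Tr}\chi_A^2$ is a sum over four indices with phases $e^{-i(E_\alpha+E_\beta-E_\gamma-E_\delta)t}$. By (4), only the pairings $(\gamma,\delta)=(\alpha,\beta)$ and $(\gamma,\delta)=(\beta,\alpha)$ survive the time average. They give ${\rm Tr}\,\sigma_A^2$ and ${\rm Tr}\,\sigma_B^2$, and the terms counted twice are nonnegative. Hence

$$
\overline{{\rm Tr}\chi_A^2}\le{\rm Tr}\,\sigma_A^2+{\rm Tr}\,\sigma_B^2\le2\lambda R_* .
$$

Let $k=\lfloor1/(M\lambda R_*)\rfloor$. Since $s^{-1}\ln M=O(\Delta)$,

$$
\ln\frac1{M\lambda R_*}=\tfrac12S_g-\ln\Lambda-o(S_g).
$$

If $k<2$ there is nothing to prove. Otherwise let $\Pi(t)$ project onto the $k$ leading Schmidt vectors of $\psi(t)$ in $A$, and put $\kappa=\|\Pi\psi\|^2$. The Cauchy-Schwarz inequality gives $\|\Pi\chi\|^2\le\sqrt{k\,{\rm Tr}\chi_A^2}$. Therefore

$$
\mathbb E\,\overline\kappa\le2\sqrt{2/M}+2\,\mathbb E\,\overline{\|\psi-\chi\|^2}\to0. \tag{C2}
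$$

All remaining Schmidt weights are at most $1/k$, so $S_{\rm vN}\ge(1-\kappa)\ln k$. This proves the claim for $S_{\rm vN}$. It follows for $S_C$ because $S_N=o(S_g)$. ∎

*Proof of Theorem 2(b).* Let $\mathbf M$ be the list of block occupations, with projector $P_{\mathbf M}$ of rank $D_{\mathbf M}$. It occurs with probability $D_{\mathbf M}/D_0$.

A Haar-random vector in dimension $d$ has second moment $(1+{\rm swap})/[d(d+1)]\le2/d^2$. Taking the tensor product over the blocks gives

$$
\mathbb E[\pi_\alpha^2\mid\mathbf M]\le2^q\langle\alpha|P_{\mathbf M}|\alpha\rangle^2/D_{\mathbf M}^2 .
$$

Since $\sum_\alpha\langle\alpha|P_{\mathbf M}|\alpha\rangle^2\le D_{\mathbf M}$,

$$
\mathbb E\sum_\alpha\pi_\alpha^2\le\frac{2^q}{D_0}\binom{M+q-1}{q-1}\le\frac{[2e(1+M/q)]^q}{D_0}.
$$

Now apply Lemma 2 with $s=1$. ∎

*Proof of Theorem 2(c).* First consider the fixed-number condensates $|K\rangle\otimes|\varphi^{\otimes M}\rangle$, with $\varphi$ uniform on the unit sphere of $\mathbb C^{L-1}$. This ensemble is uniform by Schur's lemma.

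The theorem of Lieb and Solovej [14, Theorem 2.1] states that, for a convex function $F$ and a normalized $M$-boson state $v$,

$$
\mathbb E\,F\big(|\langle v|\varphi^{\otimes M}\rangle|^2\big)\le\mathbb E\,F\big(|\varphi_1|^{2M}\big).
$$

Here $\varphi_1$ is one coordinate of $\varphi$. Its moments are $\mathbb E|\varphi_1|^{2x}=1/D(x)$, where $D(x)=\prod_{j=1}^{L-2}(1+x/j)$ and $D(M)=D_0$.

Take $F(x)=x^{1+s}$ and $v\propto P_0|\alpha\rangle$. Using $\sum_\alpha\|P_0|\alpha\rangle\|^{2+2s}\le D_0$, we find

$$
\mathbb E\sum_\alpha\pi_\alpha^{1+s}\le D_0/D\big((1+s)M\big).
$$

Moreover,

$$
\ln\frac{D((1+s)M)}{D(M)}\ge\sum_j\frac{sM}{j+(1+s)M}\ge s(1-s)\sum_j\frac M{j+M}.
$$

Thus (C1) holds with

$$
\ln\Lambda=\sum_{j=1}^{L-2}\Big[\ln\Big(1+\frac Mj\Big)-\frac M{j+M}\Big]+s\sum_{j=1}^{L-2}\frac M{j+M}\ \le\ L\ln(1+r)+sS_g .
$$

For the inequality, both summands are positive and decreasing, so each sum is bounded by its integral over $(0,L)$. With $s=M^{-1/2}$, Lemma 2 shows that $S_C$ saturates above $\frac12S_g-L\ln(1+r)$.

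A $c$-state is a superposition of these condensates with gas numbers $M'$ and common orbital $\varphi=z/|z|$. The probabilities $P(M'|z)$ depend only on $|z|$, which is independent of $\varphi$. Averaged over $z$, the number $M'$ has mean $M$ and variance $O(M)$.

Measuring the boson number in each half is a local operation, so it cannot increase the average entanglement [15]. Hence

$$
S_{\rm vN}(t)\ge\sum_{M'}P(M'|z)\,S_C^{(M')}(t).
$$

Theorem 1 holds almost surely in all number sectors at once. The condensate bound holds along every sequence obeying (3), and hence uniformly for $|M'-M|\le M^{2/3}$. This range has probability $1-o(1)$, and the bound varies over it by $o(S_g)$. ∎

*Proof of Theorem 3.* By (C2) and Theorem 2(a), for most states and times we have $\kappa=o(1)$ and $S_C\le(\frac12+o(1))S_g$. Also $\ln k=(\frac12-o(1))S_g$.

Choose Schmidt vectors of definite boson number, and let $\kappa_n$ be the part of $\kappa$ in channel $n$. The channels with $p_n<N^{-2}$ or $\kappa_n>\sqrt\kappa\,p_n$ have total probability $o(1)$. In every other channel, normalized Schmidt weights totaling at least $1-\sqrt\kappa$ are each at most $N^2/k$. There,

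$$
S^n_{\rm vN}\ge(1-\sqrt\kappa)\ln(k/N^2)=\big(\tfrac12-o(1)\big)S_g .
$$

Together with the upper bound on the mean $S_C=\sum_np_nS^n_{\rm vN}$, this gives the claim. ∎

## Appendix D: Channel entropies at strong disorder

Write $\mu_i=\nu_i/\tau$ with $\tau=1/\mu$, and fix $\nu\in\Omega$. Let $d(\mathbf a,\mathbf c)$ be the least number of hops between two configurations, and let $\mathbf l$ be the $l$-state. The estimates below hold for both the upper and lower limits of the time averages.

*Leading amplitudes.* By nondegenerate perturbation theory, the eigenvector labeled by $\mathbf a$ has component $\tau^{d(\mathbf a,\mathbf c)}[\Gamma_{\mathbf a}(\mathbf c)+O(\tau)]$ on $\mathbf c$. Here $\Gamma_{\mathbf a}(\mathbf a)=1$, and

$$
\Gamma_{\mathbf a}(\mathbf c)=\sum_{\text{shortest paths }\mathbf a=\mathbf c_0,\dots,\mathbf c_d=\mathbf c}\ \prod_{j=1}^d\frac{\langle\mathbf c_j|JT|\mathbf c_{j-1}\rangle}{\nu\cdot(\mathbf a-\mathbf c_j)} .
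$$

Consequently, uniformly in $t$,

$$
\langle\mathbf c|\psi(t)\rangle=\tau^{d(\mathbf l,\mathbf c)}[f_{\mathbf c}(t)+O(\tau)],\qquad
f_{\mathbf c}(t)=\sum_{\mathbf a}\Gamma_{\mathbf a}(\mathbf c)\Gamma_{\mathbf a}(\mathbf l)e^{-iE_{\mathbf a}t}.
$$

The last sum is over $\mathbf a$ on shortest paths from $\mathbf l$ to $\mathbf c$. Its coefficients do not depend on $\tau$, and its frequencies are distinct for small $\tau$. The coefficient for $\mathbf a=\mathbf l$ is $\Gamma_{\mathbf l}(\mathbf c)$.

*Dominant configurations.* Let $h_i$ be the distance from site $i$ to the right half. On the left half its sorted values are $1,1,2,2,\dots$. Transferring $n_r$ bosons costs at least the sum of the $n_r$ smallest values. Equality requires that these bosons move straight to the nearest site of the right half and that no other boson moves.

For $n_r=2j$ there is one minimizing configuration, in which $j$ bosons cross each cut. For $n_r=2j+1\le N-1$ there are two, with $(j+1,j)$ or $(j,j+1)$ bosons crossing the two cuts. These two differ in both halves.

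For a minimizer, $\Gamma_{\mathbf l}(\mathbf c)$ is a nonzero rational function. Indeed, at $\nu_i=h_i$ every hop of a shortest path lowers $\nu\cdot\mathbf n$ by one, so all terms have the same sign. Hence $\Gamma_{\mathbf l}(\mathbf c)\ne0$ for almost every $\nu$.

*The dominant amplitudes are rarely small.* Let $f$ be a sum of at most $\mathcal D$ exponentials with real frequencies, $I$ an interval, and $X\subset I$ a set of positive measure. The Turán-Nazarov inequality [16] states that

$$
\sup_I|f|\le(C|I|/|X|)^{\mathcal D-1}\sup_X|f|,
$$

with $C$ an absolute constant. Take $\mathcal D$ to be the Hilbert-space dimension. The mean square of $f_{\mathbf c}$ is at least $\Gamma_{\mathbf l}(\mathbf c)^2$. The long-time fraction on which $|f_{\mathbf c}|<\eta$ is therefore at most

$$
C\big(2\eta/|\Gamma_{\mathbf l}(\mathbf c)|\big)^{1/(\mathcal D-1)},
$$

independently of $\tau$. At all other times, the normalized state in the channel is within $O(\tau/\eta)$ of the normalized sum $\sum_{\mathbf c}f_{\mathbf c}|\mathbf c\rangle$ over minimizers.

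*Even $n_r$.* The sum has one term and is a product state. The entropy is continuous and bounded by $\ln\mathcal D$. Letting $\tau\to0$ and then $\eta\to0$ gives $\overline{S^n_{\rm vN}}\to0$ for almost every $\nu$. Dominated convergence gives the disorder average.

*Odd $n_r$.* Choose $\eta(\nu)>0$ so that both amplitudes are at least $\eta$ for at least half of the time. Both are bounded above by some $\eta'(\nu)$. The two configurations differ in both halves, so their sum is a Schmidt decomposition. Thus

$$
\liminf_{\tau\to0}\overline{S^n_{\rm vN}}\ge\tfrac12\,h\!\left(\frac{\eta^2}{\eta^2+\eta'^2}\right)>0
$$

for almost every $\nu$, where $h$ is again the binary entropy. Fatou's lemma completes the proof of Theorem 4. ∎
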